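\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem{thmmain}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\lcm}{lcm}

\title{Permutation groups whose orbit partitions form a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Britnell and Wildon proved that if $G$ is the centralizer of an element of a finite symmetric group, then the orbit partitions of the elements of $G$ form a sublattice of the partition lattice. We determine all finite permutation groups with this property, transitive or not. They are described by explicit congruences on the distances through which their elements move points. The proof does not use the classification of finite simple groups.

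We also extend the centralizer theorem to centralizers of arbitrary subgroups, on sets of any cardinality, and we classify the finite primitive groups whose orbit partitions are closed under meets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of permutations of a set $\Omega$. For $g\in G$ write $\pi(g)$ for the partition of $\Omega$ into the cycles of $g$, and put $\pi(G)=\{\pi(g)\mid g\in G\}$. Under the refinement order $\preccurlyeq$, the partitions of $\Omega$ form a lattice with join $\vee$ and meet $\wedge$. Following Britnell and Wildon \cite{BW}, we call $G$ \emph{join-coherent} if $\pi(G)$ is closed under $\vee$, and \emph{meet-coherent} if it is closed under $\wedge$. We call $G$ \emph{coherent} if both conditions hold.

For finite sets, the central theorem of \cite{BW} says that the centralizer of any permutation is coherent. The purpose of this paper is to find all the finite coherent groups. We begin with the transitive ones, which are indexed by the following data. Throughout, prime powers are greater than $1$, and $\Z_n=\Z/n\Z$.

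\begin{definition*}
A \emph{profile} of degree $n$ is a function $\lambda$ from the prime powers dividing $n$ to the positive divisors of $n$, such that $\lambda(q')\mid\lambda(q)$ whenever $q'\mid q$, and $\lambda(2)\ne2$ if $n$ is even. A prime $p\mid n$ is \emph{tame} if $\lambda(p^j)$ divides $p^{\max(j-2,0)}$ whenever $p^j\mid n$. Otherwise it is \emph{wild}.
\begin{enumerate}
\item The profile is \emph{admissible} if there is an integer $m$ such that $\lambda(q)\in\{1,m\}$ for all powers $q\mid n$ of wild primes and, if $m\ge3$, such that $\lambda(p)=m$ for all primes $p\le m$ dividing $n$. We take $m=1$ if there are no wild primes, and call $m$ the \emph{rank}.
\item The profile is \emph{dihedral}, of \emph{rank} $r$, if $r\ge5$ is its only wild prime, $\lambda(r)=r$, and $n/r$ is coprime to $2r$.
\end{enumerate}
\end{definition*}

The \emph{displacement} of a permutation $g$ of $\Z_n$ is the function $f_g(x)=xg-x$. Let $G(\lambda)$ be the set of permutations $g$ of $\Z_n$ such that, for every prime power $q\mid n$,
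\[ x\equiv y \pmod{\lambda(q)}\quad\Longrightarrow\quad f_g(x)\equiv f_g(y)\pmod q. \]

\begin{thmmain}\label{thm:trans}
A transitive permutation group of finite degree $n$ is coherent if and only if it is permutation isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $G(\lambda)$, where $\lambda$ is an admissible profile of degree $n$;
\item[(b)] $D_{2r}\times G(\lambda)$ in its product action, where $r\ge5$ is prime, $n/r$ is coprime to $2r$, and $\lambda$ is a profile of degree $n/r$ without wild primes.
\end{enumerate}
\end{thmmain}

The transitive centralizers $C_k\wr S_m$ arise by taking $n=km$ and $\lambda(q)=m$ for all $q$, except that $\lambda(2)=1$ when $m=2$. Other profiles give groups of quite different kinds. The values $\lambda(3)=\lambda(9)=1$, $\lambda(27)=3$ give a coherent group of degree $27$ and order $3^5$. The values $\lambda(2)=\lambda(4)=1$, $\lambda(3)=2$ give one of degree $12$ and order $36$.

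To remove the hypothesis of transitivity we must say how orbits can interact. Let $c$ be a permutation of a finite set $\Omega$, and write $x+t$ for $xc^t$. If $g$ preserves each cycle of $c$, then its displacement at a point $x$ of the cycle $O$ is the element $f_g(x)\in\Z_{|O|}$ with $xg=x+f_g(x)$. For $d$ dividing $|O|$, let $O/d$ be the partition of $O$ into residue classes modulo $d$, that is, into cycles of $c^d$.

\begin{definition*}
A \emph{linkage} for $c$ assigns to each cycle a \emph{type}, symmetric or dihedral, and to each prime power $q$ a $c$-invariant equivalence relation $\sim_q$ on the union of the cycles of length divisible by $q$. Define $\lambda_O(q)$ by saying that $\sim_q$ induces $O/\lambda_O(q)$ on the cycle $O$. Call two cycles \emph{$q$-linked} if some class of $\sim_q$ meets both. We require the following.
\begin{enumerate}
\item[(L1)] The function $\lambda_O$ is an admissible profile if $O$ has symmetric type, and a dihedral profile if $O$ has dihedral type. (We speak of its rank and its wild primes as those of $O$.)
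\item[(L2)] If $x\in O$ and $x\sim_q y$, then $x\sim_{q'}y$ for every prime power $q'$ that divides $q$ or $\lambda_O(q)$.
\item[(L3)] If $O$ and $O'$ are $p$-linked for a prime $p$ dividing the rank of $O$, then they have the same type, and they are $q$-linked whenever $q$ divides $|O|$ and is a power of a wild prime of $O$.
\end{enumerate}
\end{definition*}

Let $G(\sim)$ be the set of permutations $g$, preserving each cycle of $c$, such that $f_g \bmod q$ is constant on each class of each $\sim_q$, and such that $g$ acts on $O/r$ by a map $x\mapsto\pm x+b$ whenever $O$ has dihedral type and rank $r$. Our main result is the following.

\begin{thmmain}\label{thm:main}
A permutation group on a finite set is coherent if and only if it is $G(\sim)$ for some permutation $c$ and some linkage $\sim$ for $c$.
\end{thmmain}

Centralizers are obtained from linkages in which no two cycles are linked. For an example with links, take two cycles of length $30$, each with the profile of $C_{15}\wr S_2$, and let $\sim_2$ be universal. Let $\sim_3$ match the even points of the first cycle with the even points of the second, and let $\sim_5$ match them with the odd points. Then $G(\sim)\cong C_{15}\wr S_2$ is coherent, and its two orbits are faithful but inequivalent.

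The theorem of \cite{BW} also covers infinite sets. We extend it from a single permutation to an arbitrary group.

\begin{thmmain}\label{thm:cent}
Let $\Omega$ be any set, let $A\le\Sym(\Omega)$, and let $C$ be the centralizer of $A$ in $\Sym(\Omega)$.
\begin{enumerate}
\item[(a)] $C$ is meet-coherent.
\item[(b)] $C$ is join-coherent if and only if, for every $x\in\Omega$, the group $N_A(A_x)/A_x$ is locally cyclic, and is trivial if infinitely many $A$-orbits are isomorphic to $xA$.
\end{enumerate}
\end{thmmain}

The finite primitive join-coherent groups were found in \cite[Theorem~4]{BW}. Our last theorem is the counterpart for meets.

\begin{thmmain}\label{thm:prim}
A primitive permutation group of finite degree is meet-coherent if and only if it is a symmetric group, or a cyclic or dihedral group of prime degree.
\end{thmmain}

\subsection*{Further remarks and background}
The closest earlier work is \cite{BW}. Besides the results already mentioned, it treats chains, Frobenius groups, products, and groups with a regular normal cyclic subgroup. We know of no later work on the classification of coherent groups. The lattice of invariant partitions, which for a transitive coherent group is only a part of $\pi(G)$, is studied in \cite{ABC}. Orbits of subgroups of groups with a regular normal cyclic subgroup are studied in \cite{BV}. The congruences defining $G(\lambda)$ are close in spirit to the generalized wreath products that occur for Schur rings over cyclic groups \cite{EP}, but we do not use that theory. Only Theorem~\ref{thm:prim} depends on the classification of finite simple groups, through the proof of Cherlin's conjecture completed in \cite{GLS}.

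Britnell and Wildon also ask for the finite transitive groups that are merely join-coherent. We do not solve this problem, and we note that it contains a question about cyclic codes. Let $p$ and $\ell$ be distinct primes, and let $V\le\F_p^\ell$ be a cyclic code containing the constant words. The group $V\rtimes C_\ell\le C_p\wr C_\ell$ contains a full cycle, and each subgroup not contained in $V$ is cyclic or transitive. Hence this group is join-coherent exactly when the supports of the words of $V$ are closed under union. If $\ell<p$ this holds for every $V$, because a vector space over $\F_p$ is not a union of $\ell$ proper subspaces.

\subsection*{Outline}
Section~\ref{sec:prelim} contains general lemmas. In Section~\ref{sec:min} we analyse minimal invariant partitions, and deduce that a coherent group is determined by its displacement congruences. Sections~\ref{sec:trans} and~\ref{sec:intrans} show that these congruences come from a linkage. The converse is proved in Section~\ref{sec:suff}, which completes Theorems~\ref{thm:trans} and~\ref{thm:main}. Theorems~\ref{thm:cent} and~\ref{thm:prim} are proved in Sections~\ref{sec:cent} and~\ref{sec:prim}.

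Permutations act on the right, and $\Omega$ is finite except in Section~\ref{sec:cent}. We write $\Orb(H)$ for the orbit partition of a group $H$. For $\Delta\subseteq\Omega$, the setwise and pointwise stabilizers are $G_\Delta$ and $G_{(\Delta)}$, and $G^\Delta$ is the group induced on $\Delta$ by $G_\Delta$. For a partition $\cP$ we put $G_{(\cP)}=\{g\in G\mid\pi(g)\preccurlyeq\cP\}$. If $\cP$ is invariant, then $G^\cP$ is the group induced on its parts.

\section{Partitions and displacements}\label{sec:prelim}

Parts (1) and (2) of the first lemma are essentially in \cite{BW}.

\begin{lemma}\label{lem:basic}
Let $G\le\Sym(\Omega)$ be coherent.
\begin{enumerate}
\item $\Orb(H)\in\pi(G)$ for every $H\le G$.
\item $G_{(\cP)}$ and $G^\Delta$ are coherent, for every partition $\cP$ and subset $\Delta$.
\item If $\cB\in\pi(G)$ is $G$-invariant, then $G^\cB$ is coherent.
\item Let $\cP\in\pi(G)$ and $g\in G_\Delta$. If each cycle of $g$ in $\Delta$ lies in a part of $\cP$, then $g$ agrees on $\Delta$ with an element of $G_{(\cP)}$.
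\end{enumerate}
\end{lemma}

\begin{proof}
The partition $\Orb(H)$ is the join of the $\pi(h)$ for $h\in H$. The set $\pi(G_{(\cP)})$ consists of the members of $\pi(G)$ below $\cP$. The group $G_\Delta$ is of this form, and restriction to $\Delta$ respects both operations. The set $\pi(G^\cB)$ corresponds to the partitions $\pi(g)\vee\cB$, which are the members of $\pi(G)$ above $\cB$. This proves (1)--(3).

For (4), let $A$ be the group induced on $\Delta$ by all such elements $g$, and let $A_0\le A$ be induced by those lying in $G_{(\cP)}$. Taking meets with $\cP$ shows that $\pi(A_0)=\pi(A)$. So, for any subset of $\Delta$, its pointwise stabilizers in $A_0$ and in $A$ have the same orbits. Following a stabilizer chain gives $|A_0|=|A|$.
\end{proof}

\begin{lemma}\label{lem:prim}
A non-trivial primitive coherent group is $C_p$, or $D_{2p}$ with $p\ge5$, or $S_m$ with $m\ge3$, in its natural action. Here $p$ is prime.
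\end{lemma}

\begin{proof}
The group $G$ contains a full cycle, by Lemma~\ref{lem:basic}(1). By theorems of Burnside and Schur \cite[Theorems 11.7 and 25.3]{Wielandt}, it is $2$-transitive or a subgroup of $\AGL_1(p)$. In the first case, the meet of the partitions $\Orb(G_x)$, over all $x$ outside a given pair of points, is the partition of a transposition. So $G$ is symmetric. In the second case $G$ is regular or Frobenius, and a meet-coherent Frobenius group is dihedral of prime degree \cite[Proposition~7.1]{BW}.
\end{proof}

If a permutation $z$ preserves a set $S$, let $z_S$ agree with $z$ on $S$ and fix all other points. The next lemma allows us to cut cycles into pieces.

\begin{lemma}\label{lem:cut}
Let $g$ and $z$ be commuting permutations, let $S$ be $z$-invariant, and let $\Gamma$ be a cycle of $g$. If $\Gamma z=\Gamma$, then $\Gamma$ is a part of $\pi(g)\wedge\pi(g^{z_S})$. Otherwise $\Gamma\cap S$ and $\Gamma\setminus S$ are parts of this partition, when they are non-empty.
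\end{lemma}

\begin{proof}
The permutation $z$ permutes the cycles $\Gamma'$ of $g$, and the cycles of $g^{z_S}$ are the sets $(\Gamma'\setminus S)\cup(\Gamma'z\cap S)$. Intersect these with $\Gamma$.
\end{proof}

From now until the end of Section~\ref{sec:intrans}, $G$ is coherent and $c\in G$ satisfies $\pi(c)=\Orb(G)$. Displacements are measured with respect to $c$, and they obey
\begin{equation}\label{eq:cocycle}
f_{gh}(x)=f_g(x)+f_h(xg).
\end{equation}
For points $x,y$ in orbits of length divisible by $q$, we \emph{define}
\[ x\sim_q y\quad\Longleftrightarrow\quad f_g(x)\equiv f_g(y)\pmod q\ \text{ for all } g\in G. \]
By \eqref{eq:cocycle} this relation is $G$-invariant. Every $G$-invariant partition of an orbit $O$ is some $O/d$, so the numbers $\lambda_O(q)$ are defined. By Lemma~\ref{lem:basic}, the group induced on an invariant partition $O/d$ is coherent.

\begin{lemma}\label{lem:disp}
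\begin{enumerate}
\item The relations $\sim_q$ satisfy \textup{(L2)}.
\item $O/d$ is $G$-invariant if and only if $\lambda_O(q)\mid d$ for all prime powers $q\mid d$.
\item Each $\lambda_O$ is a profile.
\item If $G$ induces a non-abelian primitive group on $O/d$, then $\lambda_O(q)=d$ for all prime powers $q\mid d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in O$ and $x\sim_q y$. Clearly $x\sim_{q'}y$ if $q'\mid q$. The class of $x$ lies in a $c$-orbit of classes of length $\lambda_O(q)$. An element $g$ advances this class by $f_g(x)$ steps, and also by $f_g(y)$ steps. So these numbers agree modulo $\lambda_O(q)$, which proves (1).

Part (2) holds because $O/d$ is invariant exactly when every $f_g\bmod d$ has period $d$ on $O$. If $O/2$ is invariant then $G$ acts on it by translations, so $\lambda_O(2)=1$; this gives (3). In (4), $\lambda_O(q)$ is $1$ or $d$, by (2) and primitivity. If it is $1$, then $G$ acts on $O/q$ by translations. Primitivity then gives $q=d$, and the induced group is abelian.
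\end{proof}

\section{Minimal invariant partitions}\label{sec:min}

Suppose that $G\neq1$. Let $\cB$ be minimal among the $G$-invariant members of $\pi(G)$ other than the discrete partition, and put $K=G_{(\cB)}$. In this section a \emph{block} is a non-singleton part of $\cB$. Call two blocks equivalent if they have the same pointwise stabilizer in $K$, and call the union of an equivalence class a \emph{strip}. Let $K(S)$ be the subgroup of $K$ supported on the strip $S$. The following decomposition is familiar when the groups $K^B$ are non-solvable; see \cite[Sections 3 and 4]{MP}. Coherence makes it valid in all cases.

\begin{lemma}\label{lem:strips}
\begin{enumerate}
\item For each block $B$, we have $K^B=G^B$, and this group is primitive.
\item $K$ is the direct product of the groups $K(S)$. Each $K(S)$ acts faithfully on each block $B\subseteq S$, inducing $K^B$.
\item The strips are permuted by $G$, and form a single cycle under $c$.
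\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (1) follows from Lemma~\ref{lem:basic}(4). If $G^B$ is imprimitive, then the orbit $O\supseteq B$ has a non-discrete invariant partition $O/d$ strictly finer than the one induced by $\cB$. Its kernel $N$ contains $c^d$, so $\Orb(N)\wedge\cB$ contradicts the minimality of $\cB$.

For blocks $B$ and $B'$, the normal subgroup $K_{(B')}$ of $K$ is trivial or transitive on $B$. Suppose it is transitive. Lemma~\ref{lem:basic}(4), applied to $K$ and $\Orb(K_{(B')})$, shows that it induces all of $K^B$. Then $K=K_{(B)}K_{(B')}$, and so $K_{(B)}$ is transitive on $B'$. Thus $K_{(B')}$ is transitive on $B$ whenever $B$ and $B'$ are inequivalent.

Let $\cB_S$ be the meet of $\cB$ with the partitions $\Orb(K_{(B')})$ for all blocks $B'\not\subseteq S$. It belongs to $\pi(G)$, agrees with $\cB$ on $S$, and is discrete elsewhere. By Lemma~\ref{lem:basic}(4), $K(S)=G_{(\cB_S)}$ induces $K^S$ on $S$, which gives (2). The join of the $\cB_S$ over a $G$-orbit of strips is invariant, so $G$ is transitive on strips by minimality. Since $\pi(c)=\Orb(G)$, so is $\langle c\rangle$.
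\end{proof}

Let $s$ be the number of strips. Fix a strip $S$, and put $X=K(S)$ and $H=G^S$. Let $c_0$ be the restriction of $c^s$ to $S$. The orbits of $H$ are the non-empty sets $S\cap O$, for $O$ an orbit of $G$. They are residue classes modulo $s$, and they are the cycles of $c_0$. In particular $H=H_B\langle c_0\rangle$ for any block $B\subseteq S$. The group $X$ is normal in $H$, and is one of the groups in Lemma~\ref{lem:prim}.

\begin{proposition}\label{prop:nonab}
Suppose that $X$ is non-abelian. Then $s=1$. Moreover $S$ can be identified with $\Delta\times\Lambda$, where $\Lambda$ is the set of blocks, so that $G=X\times Y$, with $X$ acting on $S$ through its natural action on $\Delta$, and $Y\cong G^\cB$ acting on $S$ through $\Lambda$.
\end{proposition}

\begin{proof}
The actions of $X$ on the blocks in $S$ are equivalent. This could fail only through an outer automorphism of $S_6$. But such automorphisms do not preserve $6$-cycles, and $X$ has an element with partition $\cB_S$. So $S=\Delta\times\Lambda$, where $\Lambda$ is the set of blocks in $S$ and $X$ acts on the first coordinate.

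The sets $\{\delta\}\times\Lambda$ are the fixed-point sets in $S$ of the groups $X_\delta$, so $H$ permutes them. Each element of $H$ therefore acts as a pair $(\sigma,y)$, with $\sigma$ normalizing $X$. We claim that $\sigma\in X$. Only the dihedral case needs proof. For elements of $H_B$ the claim follows from Lemma~\ref{lem:strips}(1). For $c_0$ the map $\sigma$ is a full cycle in $\AGL_1(p)$, and hence a translation. This proves the claim, and it remains only to show that $s=1$.

Suppose that $s>1$. Choose $a\in X$ so that, for $g=ac$, the element $g^s$ acts on $S$ as $(1,y)$ for some $y$. Choose $h\in X$ fixing some $\delta\in\Delta$ and moving some $\delta'\in\Delta$. Since $h$ commutes with $g^s$, the element $z=\prod_{i=0}^{s-1}g^{-i}hg^i$ commutes with $g$, and $z_S=h$. A cycle of $g$ through $\{\delta\}\times\Lambda$ is $z$-invariant, while a cycle through $\{\delta'\}\times\Lambda$ is not. By Lemma~\ref{lem:cut}, $\pi(g)\wedge\pi(g^h)$ has one part meeting every strip and another contained in $S$. No element of $G$ has such cycles.
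\end{proof}

\begin{proposition}\label{prop:ab}
Suppose that $X\cong C_p$.
\begin{enumerate}
\item The point stabilizers of $H$ have order prime to $p$.
\item The lengths of the $G$-orbits meeting $S$ all have the same $p$-part $q$, and each strip is a class of $\sim_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(4), $X$ is the kernel of the action of $H$ on the blocks in $S$. It is semiregular on $S$. Suppose that $h\in H$ has order $p$ and fixes a point. Then $h\notin X$, so $h$ moves some block. The orbits of $\langle h\rangle X$ are unions of blocks, of sizes $p$ and $p^2$, and both sizes occur. Let $g\in H$ have these orbits as its cycles. Then $g^p$ fixes every block, so it lies in $X$. But $g^p$ is non-trivial and fixes a point. This contradiction proves (1).

It follows that the length of every cycle of $c_0$ has the same $p$-part as $|H|$. This gives the first assertion of (2). It also shows that the Sylow $p$-subgroup $P$ of $\langle c_0\rangle$ is a Sylow subgroup of $H$. Thus $X\le P$, and $c_0$ centralizes $X$. So does $H_B$, since it induces $C_p$ on $B$. Hence $X$ is central in $H$.

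An automorphism of the cyclic group $P$ that has order prime to $p$ and fixes $X$ pointwise is trivial. So $N_H(P)=C_H(P)$, and by Burnside's transfer theorem $H$ has a normal $p$-complement $M$. The group $H/M$ is generated by $c_0M$, and $M$ contains every point stabilizer. If $h\in H$ and $xh=xc_0^t$, then $hM=c_0^tM$, so $t \bmod |P|$ is independent of $x\in S$. Since $q$ divides $s|P|$, it follows that $f_g\bmod q$ is constant on $S$ for $g\in G_S$. The same holds for all $g\in G=G_S\langle c\rangle$.

Finally, a generator of $X$ has displacement non-zero modulo $q$ on $S$, and zero elsewhere. So $S$ is a whole class of $\sim_q$.
\end{proof}

We can now recover $G$ from its congruences.

\begin{proposition}\label{prop:closed}
Let $g$ be a permutation of $\Omega$ preserving each orbit of $G$. Then $g\in G$, provided that
\begin{enumerate}
\item[(a)] $f_g\bmod q$ is constant on each class of each $\sim_q$, and
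\item[(b)] whenever $G$ induces $D_{2r}$ on some $O/r$, with $r\ge5$ prime, $g$ induces an element of this group.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|\Omega|$, and may assume that $G\ne1$. On an orbit $O$ the partition $\cB$ is some $O/d$. By (a) and Lemma~\ref{lem:disp}(2), $f_g\bmod d$ has period $d$ on $O$. So $g$ induces a permutation of $\cB$. This permutation satisfies (a) and (b) for $G^\cB$, and so lies in $G^\cB$. By \eqref{eq:cocycle}, conditions (a) and (b) pass from $g$ to $hg$ for $h\in G$. We may therefore assume that $g$ fixes each part of $\cB$.

Suppose that $X\cong C_p$. On a strip, $f_g(x)$ is a multiple of $|O|/p$, where $x\in O$. It is therefore determined by its residue modulo $q$, which is a multiple of $q/p$ and is constant on the strip. So there are at most $p^s$ possibilities for $g$, and the $p^s$ elements of $K$ account for all of them.

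Suppose that $X$ is non-abelian, and let $m=|\Delta|$. Since $c$ induces an $m$-cycle on $\Delta$, the residue $f_h(x)\bmod m$ depends only on the first coordinate of $x\in\Delta\times\Lambda$, for every $h\in G$. By (a) the same is true for $g$. So $g$ acts on $S$ as $(\sigma,1)$ and is trivial elsewhere. If $X$ is symmetric then $\sigma\in X$ automatically, and otherwise this follows from (b).
\end{proof}

\section{Transitive groups}\label{sec:trans}

In this section $G$ is transitive, $\Omega=\Z_n$, and $\lambda=\lambda_\Omega$. We first record a consequence of Proposition~\ref{prop:closed}.

\begin{lemma}\label{lem:inv}
If $4\mid n$ and $\lambda(4)=2$, then $G$ contains an involution that changes the parity of every point. None of its cycles is invariant under $c^{n/2}$.
\end{lemma}

\begin{proof}
Take the displacement at $x$ to be $(-1)^x$ modulo the $2$-part of $n$, and $0$ modulo the odd part. This involution satisfies the conditions of Proposition~\ref{prop:closed}. The last statement holds because $c^{n/2}$ preserves parity and has no fixed points.
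\end{proof}

Suppose that $X\cong C_p$ in Section~\ref{sec:min}, and let $q=p^a$ be the $p$-part of $n$. Then $\cB=\Omega/(n/p)$, and the strips form $\Omega/s$, where $s=\lambda(q)$. Let $T$ be the group induced on the strips, and put $z=c^{n/p}$. Then $K(S)=\langle z_S\rangle$ for each strip $S$. Every value of $\lambda$ divides $n/p$, so $z$ is central in $G$.

\begin{lemma}\label{lem:transp}
With this notation, the following hold.
\begin{enumerate}
\item Suppose that $g\in G$ has no $z$-invariant cycle, as happens if its order is prime to $p$. If distinct strips $S'$ and $S''$ lie in the same $\langle g\rangle$-orbit, then $T$ contains the transposition $(S'\ S'')$.
\item If $T$ is not a $p$-group, then $T=S_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the meet of $\pi(g)$ with $\pi(g^{z_S})$ for all strips $S\ne S',S''$. By Lemma~\ref{lem:cut}, its parts are the non-empty intersections of the cycles of $g$ with these strips $S$ and with $S'\cup S''$. An element with this partition induces $(S'\ S'')$. This proves (1).

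Let $N$ be generated by the transpositions in $T$. It is the direct product of the symmetric groups on its orbits, which all have the same size $b$. Every $p'$-element of $T$ lifts to a $p'$-element of $G$, and so lies in $N$ by (1). Hence $T/N$ is a $p$-group, and $b\ge2$.

Suppose that $b<s$. Then $\Orb(N)$ is a minimal invariant partition for the coherent group $T$. Its kernel is $N$, and it has $s/b>1$ strips, each a single block. Proposition~\ref{prop:nonab} forces $b=2$. Since $T$ is not a $p$-group, $p$ is odd. Now apply (1) to $T$, with the prime $2$ and a $p$-element that moves some block. It gives a transposition in the group $T/N$, which has odd order. This contradiction shows that $b=s$.
\end{proof}

\begin{proposition}\label{prop:trans}
One of the following holds:
\begin{enumerate}
\item[(S)] $\lambda$ is admissible, of rank $m$, and $G$ induces $S_m$ on $\Omega/m$;
\item[(D)] $\lambda$ is dihedral, of rank $m$, and $G$ induces $D_{2m}$ on $\Omega/m$.
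\end{enumerate}
\end{proposition}

We call the group induced on $\Omega/m$ the \emph{head} of $G$. Any group satisfying (S) or (D) has the following property, by Lemma~\ref{lem:disp}(4) and the definitions.
\begin{itemize}
\item[($\ast$)] If a non-abelian primitive group is induced on $\Omega/d$, then $d$ is the rank. If $\Omega/2$ is invariant, then the rank is at most $2$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
We use induction on $n$, the case $n=1$ being trivial. Let $\bar G=G^\cB$ have rank $\bar m$. Its profile is a restriction of $\lambda$.

Suppose first that $X$ is non-abelian, of degree $m$. By Proposition~\ref{prop:nonab}, $G=X\times\bar G$ in the product action. The factors of a finite join-coherent group in product action have coprime orders \cite[Theorem~2(a)]{BW}. So $\bar G$ has odd order, and hence $\bar m=1$. The primes dividing $n/m$ are therefore tame, and they do not divide $|X|$. Also $\lambda(q)=m$ for all $q\mid m$, by Lemma~\ref{lem:disp}(4). Thus (S) or (D) holds.

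Now let $X\cong C_p$. Passing from $\bar G$ to $G$ adds to the profile just the value $\lambda(p^a)=s$.

\emph{Case 1: $p$ is tame for $G$.} The wild primes are unchanged. It suffices to show that if $\bar m\ge3$ then $p$ does not divide the order of the head of $\bar G$. Suppose that it does. If $p$ divides $n/p$, then $\lambda(p)=\bar m$ by induction, contrary to tameness. So $a=1$ and $s=\lambda(p)=1$. By Proposition~\ref{prop:ab}(1), the $p$-part of $|G|$ is $p$. Then $\bar G=G/K$ has order prime to $p$, a contradiction.

\emph{Case 2: $p$ is wild for $G$.} Then $s\ge2$, and we claim that $T=S_s$. By Lemma~\ref{lem:transp}(2) we may assume that $T$ is a $p$-group, so that $s$ is a power of $p$ dividing $n/p$.

If $p$ is not a wild prime of $\bar G$, then $s=p^{a-1}$. Choose $t$ with $s+tn/p\equiv0\pmod{p^a}$, and put $g=z_S^tc$. Then $g^s$ acts on $S$ as translation by $s+tn/p$, which has order prime to $p$. So each cycle of $g$ meets $S$ in a set of size prime to $p$, and is not $z$-invariant. As $g$ is transitive on strips, Lemma~\ref{lem:transp}(1) gives $T=S_s$.

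If $p$ is a wild prime of $\bar G$, then $\bar m\ge2$ divides $s$. So the head of $\bar G$ is a quotient of $T$, and is a $p$-group. This forces $p=\bar m=2$, and hence $\lambda(4)=2$. By Lemmas~\ref{lem:inv} and~\ref{lem:transp}(1), $T$ contains a transposition of two residues of opposite parity. Since $T$ preserves the partition by parity, $s=2$. The claim is proved.

Since $T$ is primitive, every $\lambda(p^j)$ is $1$ or $s$. If $s=2$, then $\bar m\le2$ by $(\ast)$, and $G$ satisfies (S) with rank $2$. If $s\ge3$, then $(\ast)$ shows that $\bar G$ satisfies (S) with $\bar m=s$. The only prime that can divide $n$ but not $n/p$ is $p$, and in that event $\lambda(p)=s$. So $G$ satisfies (S) with rank $s$.
\end{proof}

\section{Intransitive groups}\label{sec:intrans}

Let $G$ again be any coherent group. Give an orbit $O$ symmetric or dihedral type according as $G^O$ satisfies (S) or (D).

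\begin{proposition}\label{prop:nec}
These types and the relations $\sim_q$ form a linkage for $c$, and $G=G(\sim)$.
\end{proposition}

\begin{proof}
Conditions (L1) and (L2) have been proved. The equality $G=G(\sim)$ follows from Proposition~\ref{prop:closed} and $(\ast)$. It remains to prove (L3).

Let $O$ have length $n$ and rank $m\ge2$. Let $O'\neq O$ be $p_0$-linked to $O$, where $p_0$ is a prime dividing $m$. We may replace $G$ by $G^{O\cup O'}$. The $G$-sets $O/m$ and $O'/m$ are isomorphic. Indeed, if $m\ge3$ then both are induced by the same classes of $\sim_{p_0}$, and if $m=2$ then $f_g\bmod2$ is constant on $O\cup O'$ for each $g\in G$. By $(\ast)$, the two orbits have the same type.

Let $p$ be a wild prime of $O$, and let $q$ be the $p$-part of $n$. It suffices to show that $O$ and $O'$ are $q$-linked. If $q\mid m$ this follows from the isomorphism, which commutes with $c$. So assume that $q\nmid m$, and that the orbits are not $q$-linked. Then both have symmetric type, and every value of $\lambda_O$ divides $n/p$. Let $z$ act on $O$ as $c^{n/p}$, and trivially on $O'$. It centralizes $G$. Each $S\in O/m$ is a class of $\sim_q$, so $z_S\in G$ by Proposition~\ref{prop:closed}.

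There is an element $g\in G$ that moves some $S\in O/m$ and has no $z$-invariant cycle in $O$. If $S_m$ is not a $p$-group, we may take a suitable $p'$-element. Otherwise $m=p=2$ and $\lambda_O(4)=2$, and we apply Lemma~\ref{lem:inv} to $G^O$.

Choose $u\in G$ with $\pi(u)=\pi(g)\wedge\pi(g^{z_S})$. By Lemma~\ref{lem:cut}, $u$ stabilizes $S$. On $O'$ it has the same cycles as $g$, so it moves the member of $O'/m$ that corresponds to $S$. This is a contradiction.
\end{proof}

\section{Constructing joins and meets}\label{sec:suff}

Now let $\sim$ be an arbitrary linkage for a permutation $c$, and put $G=G(\sim)$. If $g\in G$ and $x\sim_q y$, with $x\in O$, then $f_g(x)\equiv f_g(y)\pmod{\lambda_O(q)}$ by (L2). Hence $xg\sim_q yg$. It follows from \eqref{eq:cocycle} that $G$ is a group. It contains $c$. Note also that $q$-linked cycles have the same value $\lambda_O(q)$, since this is the length of a $c$-orbit of classes.

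We attach to each cycle $O$, of rank $m$, certain quotient $G$-sets called its \emph{factors}. Write $p^a$ for the $p$-part of $|O|$.
\begin{itemize}
\item Each tame prime $p$ gives a \emph{tame factor} $O/p^a$.
\item If $m\ge3$, there is one \emph{wild factor} $O/w$, where $w$ is the product of the $p^a$ over the wild primes.
\item If $m=2$, each wild prime $p$ gives a \emph{wild factor} $O/w$, where $w=\lcm(2,p^a)$.
\end{itemize}
These partitions are $G$-invariant by (L1), and the least common multiple of their sizes is $|O|$.

For a wild factor of a cycle of symmetric type, let $e$ be the largest odd divisor of $w$ such that $\lambda_O(q)=1$ for all prime powers $q\mid e$. Then $m\mid w$ and $\gcd(e,m!)=1$. Let $W$ be the group of permutations of $\Z_w$ that commute with translation by $m$ and have constant displacement modulo $e$. These are exactly the permutations of $O/w$ satisfying the congruences that $\lambda_O$ imposes for $q\mid w$. On the wild factor of a cycle of dihedral type and rank $r$, the group $G$ acts inside $D_{2r}$. The latter is coherent, since two distinct reflections have discrete meet and generate a transitive group.

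The first lemma is a form of the usual full-period argument for congruential maps; for affine maps compare \cite[Lemma~4.2]{BV}.

\begin{lemma}\label{lem:tame}
On a tame factor $\Z_{p^a}$, the cycle of $g\in G$ through $x$ is the coset $x+\langle f_g(x)\rangle$. In particular, $G$ induces a $p$-group on this factor.
\end{lemma}

\begin{proof}
Let $p^t=\gcd(f_g(x),p^a)$. We use downward induction on $t$, the case $t=a$ being trivial. Let $t<a$, and put $j=\min(t+2,a)$. By tameness, $f_g\bmod p^j$ is constant on $x+\langle p^t\rangle$. So $g$ preserves this coset, and permutes its $p$ classes modulo $p^{t+1}$ cyclically. Also $f_{g^p}(x)\equiv pf_g(x)\pmod{p^j}$, so $\gcd(f_{g^p}(x),p^a)=p^{t+1}$. By induction the cycle of $g^p$ through $x$ is $x+\langle p^{t+1}\rangle$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:product}
Let $H\le G$. Two points of a cycle $O$ lie in the same $H$-orbit if and only if their images do so in every factor of $O$.
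\end{lemma}

\begin{proof}
The set $O$ embeds in the product of its factors. If the groups that $H$ induces on the factors have pairwise coprime orders, then counting shows that each orbit is the full product of its images. This applies when $m\ne2$. Indeed, each prime dividing the order of the group on the wild factor divides the order of $S_m$ or $D_{2m}$, according to type, or is wild; by (L1) no such prime is tame.

If $m=2$, the same argument applies to the subgroup $H_0$ of $H$ preserving parity on $O$, since $H_0$ induces a $p$-group on the factor belonging to $p$. Let $x$ and $y$ have images in the same $H$-orbit in each factor. If $H\neq H_0$, we may replace $y$ by an image under $H$ so that $x$ and $y$ have the same parity. Their images then lie in the same $H_0$-orbit in each factor of even size. On a factor of odd size, $H$ induces a group of odd order, so $H_0$ induces the same group. Hence $y\in xH_0$.
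\end{proof}

We turn to the group $W$. Let $\cR$ be a partition of $\Z_w$ invariant under translation by $m$. For a part $R$ and any $x\in R$, put
\[ A(R)=\{b\in m\Z_w\mid R+b=R\}=\{b\in m\Z_w\mid x+b\in R\}. \]
For $\delta\mid e$, say that $\cR$ has \emph{level} $\delta$ if each part $R$ lies in one residue class modulo $\delta$, and the image of $A(R)$ in $\Z_e$ is $\delta\Z_e$. Part (3) of the next lemma refines the construction in \cite[Lemma~6.2]{BW}.

\begin{lemma}\label{lem:wild}
\begin{enumerate}
\item If $g\in W$, then $\pi(g)$ has level $\gcd(f_g,e)$.
\item If $\cR$ and $\cR'$ have levels $\delta$ and $\delta'$, then $\cR\vee\cR'$ has level $\gcd(\delta,\delta')$ and $\cR\wedge\cR'$ has level $\lcm(\delta,\delta')$.
\item If $t\in\Z_e$ and $\cR$ has level $\gcd(t,e)$, then there is $u\in W$ with $\pi(u)=\cR$ and $f_u\equiv t\pmod e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the cycle of $g$ through $x$, and let $\ell\le m$ be the least positive integer with $xg^\ell\equiv x\pmod m$. Then $A(R)$ is generated by $xg^\ell-x$. This is congruent to $\ell f_g$ modulo $e$, and $\ell$ is prime to $e$. This proves (1).

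Let $R\in\cR$ and $R'\in\cR'$ have a common point. Then $A(R\cap R')=A(R)\cap A(R')$, and reduction modulo $e$ preserves intersections of subgroups of $\Z_w$. The part $R''$ of the join containing $R\cup R'$ lies in one class modulo $\gcd(\delta,\delta')$, and $A(R'')\supseteq A(R)+A(R')$. This proves (2).

For (3), it suffices to define $u$ on the union of the translates of one part $R$ by $m\Z_w$. The part $R$ is a union of $\ell\le m$ cosets of $A(R)$, which lie in distinct classes modulo $m$. By the condition on the level, we can choose representatives $x_0,\dots,x_{\ell-1}$ for them with $x_i\equiv x_0+it\pmod e$. Generators lift along surjections of finite cyclic groups, so $A(R)$ has a generator $b\equiv\ell t\pmod e$. Put $x_\ell=x_0+b$, and define
\[ (x_i+y)u=x_{i+1}+y\qquad(0\le i<\ell,\ y\in m\Z_w). \]
This permutation commutes with translation by $m$, has displacement $t$ modulo $e$, and has the translates of $R$ as its cycles.
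\end{proof}

It remains to make compatible choices on all the factors.

\begin{proposition}\label{prop:suff}
The group $G=G(\sim)$ is coherent.
\end{proposition}

\begin{proof}
\emph{Plain classes.} We regard classes of different relations $\sim_q$ as distinct objects. Call a class of $\sim_{p^j}$ meeting $O$ \emph{plain} if $\lambda_O(p^i)$ divides $p^{\max(i-2,0)}$ for all $i\le j$. By (L2) this does not depend on $O$. If $p$ is tame for $O$, then every such class is plain. If $p$ is wild for $O$, then by (L1) the class is plain exactly when $\lambda_O(p^j)=1$.

For $g\in G$, let $\Sigma(g)$ be the set of plain classes, of all the relations $\sim_q$, on which $f_g\not\equiv0\pmod q$. This set is \emph{closed}, in the following sense: if it contains a class of $\sim_{p^j}$, then it contains each plain class of $\sim_{p^{j+1}}$ inside that class.

Given any closed set $\Sigma$, put $\tau_p(x)=p^{j-1}$ if $j$ is least such that the $\sim_{p^j}$-class of $x$ lies in $\Sigma$. Put $\tau_p(x)=0$ if there is no such $j$. For $q$ a power of $p$, the function $\tau_p\bmod q$ is constant on each plain class of $\sim_q$, and is non-zero exactly on those in $\Sigma$. On a tame factor, $\tau_p(x)\bmod p^j$ depends only on $x\bmod p^{j-1}$, so $x\mapsto x+\tau_p(x)$ is a permutation.

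\emph{Families.} Let $O$ have rank $m\ge2$, and let $p_0$ be a prime dividing $m$. The \emph{family} of $O$ is the set of cycles $p_0$-linked to it. By (L3), applied in both directions, all members of a family have the same type, the same rank, and the same wild primes, occurring to the same powers. Moreover the family does not depend on $p_0$. By (L2), every non-plain class lies within one family.

If $O'$ is in the family of $O$, and $O/w$ is a wild factor, then there are $x\in O$ and $y\in O'$ with $x\sim_q y$ for all $q\mid w$. For $m=2$, choose $x\sim_{p^a}y$ and apply (L2). For $m\ge3$, choose $x\sim_{p_0}y$. Given $q\mid w$, there is $y'\in O'$ with $x\sim_q y'$. Either $\lambda_O(q)=1$, or (L2) gives $y'\equiv y\pmod m$; in both cases $y'\sim_q y$. We use the $G$-isomorphism $x+t\mapsto y+t$ to identify $O/w$ with $O'/w$. In this way each wild factor is shared by a whole family.

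\emph{Targets.} Let $g,h\in G$. To construct their join, put $\Sigma=\Sigma(g)\cup\Sigma(h)$. On each wild factor take as \emph{target} the join of the partitions induced by $g$ and $h$. To construct their meet, put $\Sigma=\Sigma(g)\cap\Sigma(h)$, and take the meets as targets.

One adjustment is needed for meets. The union $E$ of a family of rank $2$ is a plain class of $\sim_2$. Call the family \emph{split} if the target on at least one of its wild factors refines the partition by parity. For each split family, remove $E$ from $\Sigma$ if it is present, and replace the targets on all its wild factors by their meets with the partition by parity. The set $\Sigma$ remains closed. The partition by parity is induced by $c^2$ and has level $1$, so the levels of the targets are unchanged.

\emph{The element.} On each tame factor let $u$ act by $x\mapsto x+\tau_p(x)$. On a dihedral wild factor choose $u\in D_{2r}$ with the target partition. On any other wild factor, let $t\in\Z_e$ be congruent to $\tau_p$ modulo the $p$-part of $e$, for each prime $p\mid e$. This residue is constant on the family. By Lemma~\ref{lem:wild}(1) and (2), the target has level $\gcd(t,e)$. So Lemma~\ref{lem:wild}(3) provides $u\in W$ with the target partition and with displacement $t$ modulo $e$.

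The sizes of two factors of a cycle are coprime, except that in rank $2$ they may have greatest common divisor $2$. We check that, in a family of rank $2$, the element $u$ changes parity on a factor of even size if and only if $E\in\Sigma$. On a tame factor this holds by definition. On a wild factor, $u$ changes parity exactly when the target does not refine the partition by parity. For joins, this happens exactly when $g$ or $h$ changes parity, that is, when $E\in\Sigma$. For meets, it happens exactly when the family is not split. In that case $g$ and $h$ both change parity, so $E\in\Sigma$; in the split case $E\notin\Sigma$.

By the Chinese remainder theorem, our choices therefore define a permutation $u$ of $\Omega$. On each plain class of $\sim_q$, where $q$ is a power of $p$, we have $f_u\equiv\tau_p\pmod q$. On each other class $f_u\bmod q$ is constant, by the choice of $u$ on the shared wild factors. Hence $u\in G$ and $\Sigma(u)=\Sigma$.

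\emph{Its partition.} By Lemma~\ref{lem:tame}, on a tame factor the cycle of $u$ through $x$ is $x+\langle\tau_p(x)\rangle$, and the cycles of $g$ and $h$ are determined in the same way by $\Sigma(g)$ and $\Sigma(h)$. Cosets of subgroups of $\Z_{p^a}$ are nested or disjoint. So the union of these sets corresponds to the join of the partitions, and their intersection to the meet. Removing $E$ corresponds to a further meet with the partition by parity, on the tame factors of even size in that family.

For joins, $u$ thus has the same orbits as $\langle g,h\rangle$ on every factor. Lemma~\ref{lem:product} gives $\pi(u)=\pi(g)\vee\pi(h)$. For meets, apply Lemma~\ref{lem:product} to $\langle u\rangle$, $\langle g\rangle$ and $\langle h\rangle$. Two points lie in the same cycle of $u$ if and only if they lie in the same part of $\pi(g)\wedge\pi(h)$ and, in a split family, have the same parity. The last condition follows from the first, by the definition of a split family. So $\pi(u)=\pi(g)\wedge\pi(h)$.
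\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:trans} and~\ref{thm:main}]
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:nec} and~\ref{prop:suff}. Suppose that $c$ has a single cycle. Then (L3) is vacuous. Every admissible or dihedral profile satisfies $\lambda(q')\mid\lambda(q)$ whenever $q'$ divides $q$ or $\lambda(q)$, and this is (L2). So a linkage is simply an admissible profile with symmetric type, or a dihedral profile with dihedral type. In the first case $G(\sim)=G(\lambda)$. In the second, the decomposition $\Z_n=\Z_r\times\Z_{n/r}$ identifies $G(\sim)$ with a group in Theorem~\ref{thm:trans}(b), and every such group arises in this way.
\end{proof}

\section{Centralizers of subgroups}\label{sec:cent}

In this section $\Omega$ may be infinite.

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
(a) Let $g,h\in C$. The partition $\cR=\pi(g)\wedge\pi(h)$ is $A$-invariant. Let $R$ be a part, contained in the cycle $\Gamma$ of $g$. The stabilizer $A_R$ acts on $\Gamma$ by powers of $g$. If it acts trivially on $R$, let $v_R$ be any permutation of the countable set $R$ with a single cycle. Otherwise $R$ is invariant under a positive power of $g$, and we let $v_R$ send each point of $R$ to the next point of $R$ along $\Gamma$. In both cases $v_R$ is a single cycle commuting with $A_R$.

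Choose one $R$ from each $A$-orbit of parts, and define $v$ on $Ra$ to be $a^{-1}v_Ra$, for $a\in A$. This is well defined, $v\in C$, and $\pi(v)=\cR$.

(b) The group $C$ is an unrestricted direct product, on disjoint sets, with one factor $N\wr\Sym(\Delta)$ for each isomorphism class of $A$-orbits. Here $\Delta$ is the set of orbits isomorphic to $xA$, and $N=N_A(A_x)/A_x$ acts semiregularly on $xA$; see \cite[Section~4.2]{DM}. The action of this factor is a disjoint union of copies of its imprimitive action on $N\times\Delta$. So $C$ is join-coherent if and only if all these imprimitive actions are.

If $N=1$ the factor is a symmetric group, which is join-coherent. If $\Delta$ is finite, the factor is join-coherent if and only if the regular group $N$ is \cite[Theorem~2(b)]{BW}, and this holds if and only if $N$ is locally cyclic \cite[Proposition~3.3]{BW}.

If $N\ne1$ and $\Delta$ is infinite, we argue as in \cite[Proposition~6.3]{BW}. A non-trivial element of one copy of $N$, together with an infinite cycle on $\Delta$ through that copy, generates a group with an orbit that meets infinitely many sets $N\times\{\delta\}$ and meets one of them twice. A cycle that meets one of these sets twice meets only finitely many of them. So the factor is not join-coherent.
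\end{proof}

\section{Primitive meet-coherent groups}\label{sec:prim}

A permutation group is \emph{binary} if a tuple $(x_1,\dots,x_k)$ can be mapped to $(y_1,\dots,y_k)$ whenever each pair $(x_i,x_j)$ can be mapped to $(y_i,y_j)$.

\begin{lemma}\label{lem:binary}
A meet-coherent group is binary.
\end{lemma}

\begin{proof}
By induction on $k$, we may assume that $k\ge3$ and that $x_i=y_i$ for $i<k$. For each $i<k$ choose $g_i$ fixing $x_i$ and mapping $x_k$ to $y_k$. An element with partition $\bigwedge_i\pi(g_i)$ fixes $x_1,\dots,x_{k-1}$, and one of its powers maps $x_k$ to $y_k$.
\end{proof}

Cherlin's conjecture was proved by Gill, Liebeck and Spiga \cite[Chapter~1]{GLS}, who completed work of Cherlin, Wiscons, Dalla Volta, Gill and Spiga. It states that a finite primitive binary group is a symmetric group in its natural action, a regular cyclic group of prime order, or a group $V\rtimes\mathrm{O}(V)$ acting on $V$. In the last case $V$ is a finite vector space with a non-degenerate anisotropic quadratic form, so $\dim V\le2$. If $\dim V=1$ then the group is dihedral of prime degree.

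\begin{proof}[Proof of Theorem~\ref{thm:prim}]
The groups listed are coherent, by Theorem~\ref{thm:trans}. For the converse, by Lemma~\ref{lem:binary} we need only consider $G=V\rtimes\mathrm{O}(V)$, where $V=\F_{q^2}$ carries the norm form over $\F_q$.

Let $g$ be multiplication by an element of order $q+1$. Its cycles are the level sets of the norm. Let $h\in G$ be the involution $x\mapsto1-x$. The non-singleton parts of $\pi(g)\wedge\pi(h)$ are the pairs $\{x,1-x\}$ with $x\ne1-x$ and $x+x^q=1$. There is at least one such pair, and together they cover at most $q$ points. A non-identity $\F_q$-affine map of $V$ fixes at most $q$ points. So if $G$ is meet-coherent then $q^2-q\le q$. Hence $q=2$ and $G=S_4$.
\end{proof}

\end{document}
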